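# Conductivity imaging from one current magnitude: global classification, uniqueness and stability for bounded measurable conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nachman, Tamasan and Veras showed that, in the complete electrode model, two Hölder conductivities with the same current magnitude are related near non-critical points by a reparametrization of the potential. We determine all conductivities with a given current magnitude. The result is global, holds for bounded measurable conductivities on Lipschitz domains in every dimension, and makes no assumption on critical points. With $N+1$ electrodes and first Betti number $b$, the non-uniqueness on the set where current flows consists of at most $2N-1+3b$ functions of one variable, and this bound is sharp. We deduce a necessary and sufficient condition for voltage measurements to restore uniqueness, and we prove global Hölder stability estimates.

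## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with first Betti number $b$. Write $L^\infty_+$ for the measurable functions bounded above and below by positive constants. The electrodes $e_0,\dots,e_N$, $N\geq 1$, are disjoint, nonempty, connected, relatively open subsets of $\partial\Omega$, and $E$ is their union. Fix impedances $z_k\in L^\infty_+(e_k)$ and currents $I_k$, not all zero, with $\sum I_k=0$.

For $\sigma\in L^\infty_+(\Omega)$, the complete electrode model [SCI] has a unique solution $(u,U)\in H^1(\Omega)\times\mathbb R^{N+1}$ with $\sum U_k=0$. It is defined by
$$
\int_\Omega\sigma\nabla u\cdot\nabla v+\sum_k\int_{e_k}\frac{(u-U_k)(v-V_k)}{z_k}=\sum_kI_kV_k
\quad\text{for all }(v,V)\in H^1(\Omega)\times\mathbb R^{N+1}.\tag{1}
$$
Put $J=\sigma\nabla u$ and $a=|J|$. The inverse problem is to recover $\sigma$ from $a$. Tildes denote the objects belonging to a second conductivity $\tilde\sigma$, with the same $e_k,z_k,I_k$. Changing $\sigma$ on $\{a=0\}$ does not change $(u,U)$, so at best $\sigma$ can be recovered on $\{a>0\}$.

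### Previous results

Nachman, Tamasan and Veras [NTV] assume that $\sigma,\tilde\sigma$ are Hölder continuous and that $a=\tilde a>0$ a.e. They prove that $J=\tilde J$, that $\tilde u-u$ is constant on each electrode, and that near non-critical points
$$\tilde u=\varphi\circ u,\qquad \tilde\sigma=\sigma/\varphi'(u)$$
(Theorem 3.1 and Corollary 3.2 there). They show by example that one function $\varphi$ need not work globally.

Their Theorem 4.3 gives uniqueness when the voltage is also known on a boundary curve $\Gamma$ joining the electrodes. It requires $n\in\{2,3\}$, a $C^2$ boundary, $C^2$ impedances, conductivities that are $C^2$ near the boundary, and simply connected components of $\partial\Omega\setminus(\Gamma\cup E)$.

To my knowledge these remain the best results for this model. Tamasan and Timonov [TT] obtain uniqueness for a regularized Robin model. Moradifam [M] shows, for Neumann data and continuous weights, that one vector field determines the gradient direction of all minimizers of the associated least gradient problem.

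Stability has been studied for Dirichlet data. The estimates of Montalto–Stefanov [MS] and Montalto–Tamasan [MT] concern nearby regular conductivities without critical points. Lopez and Moradifam [LM] prove the global estimate
$$\|u-\tilde u\|_{L^1}\le C\|a-\tilde a\|_{L^\infty}^{1/2}.$$
They assume $n\in\{2,3\}$, continuous conductivities, $C^1$ potentials, a positive lower bound for $a$ and $\tilde a$, and geometric conditions on the level sets. For $C^2$ conductivities, under further such conditions, they estimate $\sigma-\tilde\sigma$ with exponent $1/4$.

### New results

The potential $u$ is continuous on $\overline\Omega$ (Lemma 1). A *contour* is a connected component of a level set of $u$ in $\overline\Omega$. Let $F$ be the union of the contours that meet $\overline E$. Let $\Pi:\overline\Omega\to Y$ be the quotient map that collapses each component of $F$, and each remaining contour, to a point.

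**Theorem A (classification).** *Let $\sigma,\tilde\sigma\in L^\infty_+(\Omega)$.*

*(a) If $\tilde a=a$, then $\tilde J=J$, $\tilde u-\tilde U_k=u-U_k$ a.e. on $e_k$, and $u$ and $\tilde u$ have exactly the same contours. This part holds for arbitrary disjoint electrodes of positive surface measure.*

*(b) $Y$ is a finite connected graph of cycle rank at most $b$. Take as vertices the points of $\Pi(F)$ and the points of degree at least three. Then the number $m$ of edges satisfies*
$$m\le 2N-1+3b,$$
*and equality can occur for all $n,N,b$. Call the preimage $D_j$ of the $j$-th open edge a* channel. *The function $u$ induces a homeomorphism of this edge onto an open interval $T_j$.*

*(c) Orient the edges by increasing $u$. Then $\tilde a=a$ if and only if there are $g_j\in L^\infty_+(T_j)$ such that, a.e. on $\{a>0\}$,*
$$
\tilde\sigma=\frac{\sigma}{g_j(u)}\ \text{ in }D_j,\qquad \tilde\sigma=\sigma\ \text{ outside }\bigcup_jD_j,\tag{2}
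$$
*and, around every cycle of $Y$, with signs given by the orientation,*
$$
\sum_{j\in\text{cycle}}\pm\int_{T_j}(g_j-1)\,dt=0.\tag{3}
$$

**Corollary.** *If $N=1$ and $b=0$, then $\tilde a=a$ if and only if $\tilde\sigma=\sigma/g(u)$ a.e. on $\{a>0\}$ for a single $g\in L^\infty_+(\mathbb R)$ with $g=1$ on $u(\overline E)$.*

Now suppose the voltage is also measured on a compact set $\Gamma\subset\overline\Omega$, and put $K=\Gamma\cup\overline E$. For a compact metric space $Z$, let $\check H^1(Z)$ be the group of continuous maps $Z\to S^1$ modulo those of the form $e^{2\pi ip}$ with $p$ real and continuous. This is the first integral Čech cohomology group. Consider the condition

**(H)** $K$ is connected and the restriction map $\check H^1(\overline\Omega)\to\check H^1(K)$ is injective.

If $b=0$, this says only that $K$ is connected. In general it suffices that $K$ be connected and contain loops spanning $H_1(\overline\Omega;\mathbb R)$.

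**Theorem B (uniqueness).** *For $\sigma\in L^\infty_+(\Omega)$ the following are equivalent.*

*(i) Every contour of $u$ meets $K$.*

*(ii) If $\tilde\sigma\in L^\infty_+(\Omega)$, $\tilde a=a$, and $\tilde u-u$ is constant on $\Gamma$, then $\tilde u=u$ in $\overline\Omega$ and $\tilde\sigma=\sigma$ a.e. on $\{a>0\}$.*

*Under (H), both hold for every $\sigma\in L^\infty_+(\Omega)$.*

The topological hypothesis of [NTV], applied to $K\subset\partial\Omega$, implies (H). For $n=2$ it forces $b=0$. For $n=3$, the map $\check H^1(\overline\Omega)\to\check H^1(\partial\Omega)$ is injective by Mayer–Vietoris, and the kernel of $\check H^1(\partial\Omega)\to\check H^1(K)$ is a quotient of $H^1_c(\partial\Omega\setminus K)\cong H_1(\partial\Omega\setminus K)=0$.

For the stability results, fix $\lambda\in(0,1]$, let $\sigma,\tilde\sigma$ be measurable with values in $[\lambda,\lambda^{-1}]$, and put
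$$\delta=\|a-\tilde a\|_{L^2(\Omega)}.$$

**Theorem C (stability).** *Assume (H). Assume also that $\mathcal H^{n-1}(e_k\cap B_r(x))\ge c_0r^{n-1}$ for some $c_0>0$ and all $x\in\overline e_k$, $r\le1$, as holds for Lipschitz electrodes. There are $C,\theta>0$, depending only on $\Omega,e_k,z_k,I_k,\lambda$, such that*
$$
\operatorname*{osc}_{\overline\Omega}(\tilde u-u)\le\operatorname*{osc}_\Gamma(\tilde u-u)+C\delta^\theta.\tag{4}
$$
*If in addition $\|\sigma-\tilde\sigma\|_{H^s(\Omega)}\le S$ for some $s>0$, then*
$$
\int_\Omega|\sigma-\tilde\sigma|^2a^2\le C'\Big(\operatorname*{osc}_\Gamma(\tilde u-u)+\delta\Big)^{\theta'},\tag{5}
$$
*where $C',\theta'>0$ depend also on $s$ and $S$.*

The oscillation over the empty set is taken to be zero. Estimate (5) allows jumps, since bounded $BV$ functions lie in $H^s$ for $s<1/2$. It fails without an additional a priori bound (Example 2). The exponents depend on the De Giorgi and Meyers exponents, and we do not claim that they are optimal. For Dirichlet data the method does give an optimal exponent.

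**Theorem D.** *Let $\partial\Omega$ be connected, and let $u,\tilde u$ instead solve the Dirichlet problems for $\sigma,\tilde\sigma$ with the same Lipschitz boundary value $f$. Then*
$$\int_\Omega|u-\tilde u|\,a^2\le C(\Omega,f,\lambda)\,\delta^{1/2}.$$
*The exponent $1/2$ cannot be improved.*

When $a$ is bounded below, this gives the estimate of [LM] for the potential in every dimension, without continuity of the conductivities or conditions on level sets.

The regular level surfaces used in [NTV] and [LM] are not available for measurable $\sigma$. We work instead with differential forms such as $f(u)\,d\tilde u$, which are closed when the two currents agree. Lemma 3 below is related in spirit to the factorization of rank-one Lipschitz maps through trees [WY]. The space of contours goes back to Kronrod and Reeb. Bounds on its cycle rank by the topology of the domain are well known for Morse functions; see [G].

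## 2. Preliminaries

Any two conductivities in $L^\infty_+$ take values in a common interval $[\lambda,\lambda^{-1}]$. Unless stated otherwise, constants depend only on $\Omega,e_k,z_k,I_k,\lambda$. We write
$$w=\tilde u-u,\qquad W_k=\tilde U_k-U_k,\qquad \rho=1/\sigma,\qquad\tilde\rho=1/\tilde\sigma.$$

We identify vector fields with 1-forms. The gradient of an $H^1$ function vanishes a.e. on the preimage of a null set; in particular (2) is meaningful. For $v_1,v_2\in H^1$ we have $d(v_1\,dv_2)=dv_1\wedge dv_2$ in distributions, by approximation.

**Patches.** Since $\Omega$ is Lipschitz, there is $L$ with the following property. For $x\in\overline\Omega$ and all sufficiently small $r$, uniformly in $x$, there is an $L$-bi-Lipschitz image $Q(x,r)$ of a closed cube of side $r$ such that
$$\overline\Omega\cap B_r(x)\subset Q(x,r)\subset\overline\Omega\cap B_{Lr}(x).$$
The scaled Poincaré and trace inequalities hold uniformly on these patches.

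**Forms.** Choose smooth maps $\xi_1,\dots,\xi_b:\overline\Omega\to S^1$ representing a basis of $\check H^1(\overline\Omega)\cong\mathbb Z^b$. The real forms $\vartheta_l=d\xi_l/(2\pi i\xi_l)$ represent a basis of the first de Rham cohomology.

By Costabel and McIntosh [CM, Theorem 1.1], on a bounded Lipschitz domain $dH^{s+1}$ has a finite-dimensional smooth complement in the closed $H^s$ forms of each degree, for every real $s$. In particular, $d:L^2\to H^{-1}=(H^1_0)^*$ has closed range on 1-forms. Hence every 1-form $\beta\in L^2(\Omega)$ can be written as
$$
\beta=dp+\sum_{l=1}^b c_l\vartheta_l+\beta',\qquad p\in H^1(\Omega),\qquad\|\beta'\|_2\le C\|d\beta\|_{H^{-1}}.\tag{6}
$$
For closed $\beta$, the vector $[\beta]:=c\in\mathbb R^b$ is unique. It depends linearly and continuously on $\beta\in L^2$.

Taking $V=0$ in (1) gives
$$
\int_\Omega J\cdot\nabla v=\int_EJ_\nu\,v\quad(v\in H^1(\Omega)),\qquad J_\nu:=\frac{U_k-u}{z_k}\ \text{ on }e_k.\tag{7}
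$$

**Lemma 1.** *There are $\gamma\in(0,1)$ and $\kappa>0$ such that*
$$\|u\|_{C^\gamma(\overline\Omega)}+\|\nabla u\|_{2+\kappa}+\|J_\nu\|_\infty\le C,$$
$$\|\phi\nabla u\|_2\le C\|\phi\|_{H^1(\Omega)}\quad\text{for Lipschitz }\phi.\tag{8}$$
*If $p\in H^1(\Omega)$ and $|\nabla p|\le A|\nabla u|$ a.e. for a constant $A$, then $[p]_{C^\gamma(\overline\Omega)}\le CA$.*

*Proof.* Coercivity of (1) [NTV, Proposition A.1] gives $\|u\|_{H^1}+|U|\le C$. Testing (7) with $(u-\max U_k)_+$ and $(\min U_k-u)_+$ gives $\min U_k\le u\le\max U_k$. Thus $u$ and $J_\nu$ are bounded.

Flatten the boundary by a bi-Lipschitz chart and reflect evenly. A bounded Neumann datum $g(x')$ contributes the term $\int_{x_n=0}gv=-\int_{x_n>0}g(x')\partial_nv$. So the reflected function solves a uniformly elliptic divergence-form equation whose right side is the divergence of a bounded field. The interior estimates of De Giorgi–Nash [GT, Theorem 8.24] and Meyers [Me] give the first assertion.

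Testing (7) with $\phi^2(u-t)$ gives
$$\int_\Omega\phi^2|\nabla u|^2\le C\int_\Omega(u-t)^2|\nabla\phi|^2+C\int_{\partial\Omega}\phi^2|u-t|.$$
With $t=0$, the trace inequality yields (8). With $t=u(x)$ and a cutoff at scale $r\le 1$, we get
$$\int_{\Omega\cap B_r(x)}|\nabla u|^2\le Cr^{n-2+2\gamma}\qquad(x\in\overline\Omega).$$
The last assertion follows from Morrey's Dirichlet growth theorem. ∎

The next lemma is a version for measurable coefficients of the phase retrieval result of [NTV] and of the estimate for $J$ in [LM].

**Lemma 2.** $\ \|\tilde J-J\|_2^2+\sum_k\|w-W_k\|_{L^2(e_k)}^2\le C\delta$.

*Proof.* Subtract the two equations (1) and test with $(w,W)$:
$$\int_\Omega(\tilde J-J)\cdot(\tilde\rho\tilde J-\rho J)+\sum_k\int_{e_k}\frac{(w-W_k)^2}{z_k}=0.$$
The first integrand equals
$$\tfrac12(\rho+\tilde\rho)|\tilde J-J|^2+\tfrac12(\tilde\rho-\rho)(\tilde a^2-a^2),$$
and $\|\tilde a^2-a^2\|_1\le C\delta$. ∎

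We will also use the identity
$$\nabla w=(\tilde\rho-\rho)J+\tilde\rho(\tilde J-J).\tag{9}$$

## 3. Parallel gradients and contours

**Lemma 3.** *If $v\in H^1(\Omega)$ and $\nabla v=\mu\nabla u$ with $\mu\in L^\infty(\Omega)$, then $v$ is continuous on $\overline\Omega$ and constant on every contour of $u$.*

*Proof.* Continuity follows from Lemma 1. For $f\in C^1(\mathbb R)$ the form $f(u)\,dv$ is closed, because $du\wedge dv=0$. Put $\Lambda(f)=[f(u)\,dv]\in\mathbb R^b$. Then $\Lambda(1)=0$.

Fix a contour $\Sigma\subset\{u=t\}$. Let $\mathcal V$ be the space of $C^1$ functions that vanish near $t$. Choose $f_1,\dots,f_r\in\mathcal V$ such that the $\Lambda(f_l)$ form a basis of $\Lambda(\mathcal V)$.

Let $\chi_\varepsilon$ be a smooth function with values in $[0,1]$, supported in $(t-\varepsilon,t+\varepsilon)$ and equal to $1$ near $t$. Since $\chi_\varepsilon-1\in\mathcal V$,
$$\Lambda(\chi_\varepsilon)=\sum_l c_l^\varepsilon\Lambda(f_l)$$
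for unique coefficients $c_l^\varepsilon$. As $\nabla v=0$ a.e. on $\{u=t\}$, we have $\chi_\varepsilon(u)\,dv\to0$ in $L^2$ as $\varepsilon\to0$. Hence $c^\varepsilon_l\to0$.

The function $h_\varepsilon=\chi_\varepsilon-\sum_l c_l^\varepsilon f_l$ equals $1$ near $t$, and $\Lambda(h_\varepsilon)=0$. So $h_\varepsilon(u)\,dv=dp_\varepsilon$ for some $p_\varepsilon\in H^1(\Omega)$ of mean zero. We have $p_\varepsilon\to0$ in $H^1$, and $|\nabla p_\varepsilon|\le A|\nabla u|$ with $A$ independent of $\varepsilon$. By Lemma 1 the $p_\varepsilon$ are equicontinuous, so $p_\varepsilon\to0$ uniformly on $\overline\Omega$.

The gradient of $v-p_\varepsilon$ vanishes in a relative neighbourhood of $\Sigma$. Thus $v-p_\varepsilon$ is locally constant there, and hence constant on the connected set $\Sigma$. Therefore $\operatorname{osc}_\Sigma v=\operatorname{osc}_\Sigma p_\varepsilon\to0$. ∎

**Proof of Theorem A(a).** Lemma 2 gives the first two assertions, and so $\nabla\tilde u=(\sigma/\tilde\sigma)\nabla u$. By Lemma 3, each contour of $u$ lies in a contour of $\tilde u$. The converse holds by symmetry. So far we have used neither openness nor connectedness of the electrodes. ∎

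## 4. The graph

**Lemma 4.** *Let $D\subset\overline\Omega$ be relatively open, with $u=t$ on its relative boundary. Then $(u-t)_\pm1_D\in H^1(\Omega)$, with gradient $1_D\nabla(u-t)_\pm$. If $D\cap E=\emptyset$, then $u\equiv t$ on $D$.*

*Proof.* The functions $(\pm(u-t)-\varepsilon)_+1_D$ have compact support in $D$. They therefore lie in $H^1$, and they converge in $H^1$ as $\varepsilon\downarrow0$. If $D\cap E=\emptyset$, test (7) with $v=(u-t)1_D$. This gives $\nabla v=0$, and $v=0$ on $E$, so $v\equiv0$. ∎

We use the following classical facts about compact metric spaces.

1. A continuous map factors as a surjection with connected fibres onto the compact metrizable space of components of its fibres, followed by a map with totally disconnected fibres. Under the first map, preimages of connected sets are connected [N, Chapters 8 and 13].
2. Metrizable continuous images of locally connected continua are locally connected continua. In such a space, connected open sets are arcwise connected [N, Chapter 8].
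3. A compact metric space that maps to $\mathbb R$ with totally disconnected fibres has dimension at most one. So does a space that is a countable union of closed sets of dimension at most one. In dimension at most one, every continuous map from a closed subset to $S^1$ extends to the whole space [HW, Theorems VI.7, III.2 and VI.4].

**Proof of Theorem A(b).** Factor $u=h\circ\pi$, where $\pi:\overline\Omega\to X$ is the quotient by contours. Then $X$ is a locally connected continuum of dimension at most one.

The compact set $P=\pi(\overline E)$ has $k\le N+1$ components, and $F=\pi^{-1}(P)$. Thus $\Pi=q\circ\pi$, where $q:X\to Y$ collapses each component of $P$ to a point. Call these $k$ points *marked*. The map $q$ identifies $X\setminus P$ with the unmarked part of $Y$, which is a countable union of compact sets. So $Y$ is also a locally connected continuum of dimension at most one.

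We first observe:

$(*)$ *If $O\subset X\setminus P$ is nonempty, open and connected, then $h$ takes at least two values on $\partial O$.*

Otherwise Lemma 4, applied to $\pi^{-1}(O)$, shows that $h$ is constant on $O$. Then $O$ is a single point, so it is open and closed. This is impossible because $X$ is connected and $P\neq\emptyset$.

*Step 1: every finite graph $G\subset Y$ has cycle rank at most $b$.* By fact 3, the map $\check H^1(Y)\to\check H^1(G)$ is onto. The map $\Pi^*:\check H^1(Y)\to\check H^1(\overline\Omega)\cong\mathbb Z^b$ is injective. Indeed, if $\xi\circ\Pi=e^{2\pi ip}$, then $p$ is constant on the connected fibres of $\Pi$ and descends to $Y$. The claim follows, since the cycle rank is the rank of $\check H^1(G)$.

*Step 2: $Y$ is a finite graph.* By arcwise connectedness, some finite tree in $Y$ contains the marked points. By Step 1, we can choose a connected finite graph $G\subset Y$ of maximal cycle rank among those that contain the marked points.

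Suppose $G\ne Y$, and let $O$ be a component of $X\setminus q^{-1}(G)$. It is open and $\partial O\subset q^{-1}(G)$. By $(*)$, $\partial O$ contains distinct points $x_1,x_2$.

Choose disjoint connected open neighbourhoods $O_1,O_2$ of these points. In $O_l$, follow an arc from a point of $O$ towards $x_l$ until it first reaches $\partial O$. Join the two starting points inside $O$. The resulting path contains an arc with distinct endpoints in $\partial O$ and all other points in $O$. Its image under $q$ is an arc or a loop that meets $G$ only at its ends. Adding it to $G$ increases the cycle rank, a contradiction. So $Y=G$.

*Step 3: the edges.* An unmarked point of degree one would have a connected neighbourhood with a one-point boundary, contrary to $(*)$. So the vertices specified in the theorem divide $Y$ into finitely many open edges. Applying $(*)$ to the open arc between two points of an open edge shows that $h$ is injective on that edge. It is therefore a homeomorphism onto an open interval.

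Suppose $m\geq1$. Let $\nu$ be the number of vertices and $b'\le b$ the cycle rank. Then $\nu=m+1-b'$, and counting degrees gives $2m\ge k+3(\nu-k)$. Hence
$$m\le2k-3+3b'\le2N-1+3b.$$
Example 1 below gives equality. ∎

For $f\in C_c^1(T_j)$, the function $f(u)1_{D_j}$ has compact support in $D_j$. So it lies in $H^1(\Omega)$ and vanishes on $E$. By (7), $\int_{D_j}f'(u)\sigma|\nabla u|^2=0$. Hence the image under $u$ of the measure $1_{D_j}\sigma|\nabla u|^2dx$ is a multiple of Lebesgue measure:
$$
\int_{D_j}f(u)\,\sigma|\nabla u|^2dx=\Phi_j\int_{T_j}f\,dt\qquad\text{for bounded Borel }f.\tag{10}
$$
The constant $\Phi_j$ is the total current through the channel. It is positive, because $u$ is not constant on the connected, relatively open set $D_j$.

## 5. Classification and uniqueness

**Proof of Theorem A(c).** *Necessity.* Let $\tilde a=a$ and put $\mu=\sigma/\tilde\sigma$. By part (a), $\nabla\tilde u=\mu\nabla u$, and $w$ is constant on each contour and on each $\overline e_k$. Thus $w$ takes finitely many values on $F$, is constant on its components, and descends to a continuous function on $Y$.

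Outside the channels $w$ takes finitely many values, so $\nabla w=0$ a.e. there. This gives the second half of (2).

On $D_j$ we have $\tilde u=\varphi_j(u)$ with $\varphi_j$ continuous on $T_j$. Test (7) with $\tilde uf(u)1_{D_j}$, where $0\le f\in C_c^1(T_j)$. By (10),
$$-\Phi_j\int_{T_j}\varphi_jf'\,dt=\int_{D_j}\mu f(u)\,\sigma|\nabla u|^2dx.$$
Again by (10), the right side lies between $\lambda^2\Phi_j\int f$ and $\lambda^{-2}\Phi_j\int f$. So $\varphi_j$ is Lipschitz, and $g_j:=\varphi_j'$ takes values in $[\lambda^2,\lambda^{-2}]$.

The chain rule gives $\mu=g_j(u)$ a.e. on $D_j\cap\{a>0\}$, which is the first half of (2). The increment of $w$ along the $j$-th edge is $\int_{T_j}(g_j-1)$, so (3) holds.

*Sufficiency.* Assume (2) and (3). By (3), we can choose primitives $G_j$ of $g_j-1$ so that the functions $G_j\circ h$ on the open edges extend to a continuous function on $Y$. Let $v$ be its pullback to $\overline\Omega$.

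We check that $v\in H^1(\Omega)$. For small $\varepsilon$, precompose each $G_j$ with the continuous self-map of $\overline T_j$ that collapses the two end intervals of length $\varepsilon$ to the endpoints and is affine in between. The resulting function $v_\varepsilon$ is constant near the preimage of each vertex. Hence $v_\varepsilon\in H^1(\Omega)$, and $|\nabla v_\varepsilon|\le A|\nabla u|$ with $A$ independent of $\varepsilon$. Since $v_\varepsilon\to v$ uniformly, $v\in H^1(\Omega)$.

We have $\nabla v=(g_j(u)-1)\nabla u$ on $D_j$, and $\nabla v=0$ a.e. outside the channels. By (2), $\tilde\sigma\nabla(u+v)=\sigma\nabla u$ a.e. Also $v$ equals a constant $V_k$ on $e_k$. So $(u+v,U+V)$ satisfies (1) for $\tilde\sigma$. It equals $(\tilde u,\tilde U)$ up to a common additive constant, and $\tilde a=a$. ∎

**Proof of the Corollary.** Here $m\le1$. If $m=0$, then $F=\overline\Omega$ and $u(\overline\Omega)=u(\overline E)$, so the claim follows from Theorem A(c).

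If $m=1$, then $Y$ is an arc with marked ends. Number the electrodes so that the initial and final vertices have preimages $F_0\supset e_0$ and $F_1\supset e_1$. Write $T_1=(t_0,t_1)$.

Test (1) with $V=(0,1)$ and a function that is $0$ near $F_0$, is $1$ near $F_1$, and is a smooth function of $u$ on $D_1$. By (10), $I_1=\Phi_1>0$, so $I_0<0$.

For $t\in T_1$, let $D=F_0\cup(D_1\cap\{u<t\})$. By Lemma 4 we may test (1) with $v=(u-t)_+1_D$ and $V=((U_0-t)_+,0)$. Every term on the left is nonnegative and the right side is nonpositive, so $v=0$. Hence $u\le t_0$ on $F_0$, and similarly $u\ge t_1$ on $F_1$. Thus $u(\overline E)=u(F)$ is disjoint from $T_1$, and the claim follows from Theorem A(c). ∎

**Proof of Theorem B.** Assume (i), and let $\tilde\sigma$ be as in (ii). By Theorem A(a), $w$ is constant on contours and takes finitely many values on $K$. So it takes finitely many values on $\overline\Omega$, and is constant. This constant equals every $W_k$, and $\sum W_k=0$, so $w=0$. Since $\tilde J=J$, (ii) follows.

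Assume that (i) fails. The nonempty open set $X\setminus\pi(K)$ then contains a subarc of an open edge. So there are $j$ and an open interval $T\subset T_j$ such that $D_j\cap u^{-1}(T)$ misses $K$.

Choose $0\ne G\in C_c^1(T)$ with $|G'|\le1/2$. Put $\tilde\sigma=\sigma/(1+G'(u))$ on $D_j$ and $\tilde\sigma=\sigma$ elsewhere. Then $\tilde u=u+G(u)1_{D_j}$, $\tilde U=U$, $\tilde a=a$, and $\tilde u=u$ on $K$. So (ii) fails.

Finally, we show that (H) also fails in this situation. Take a smooth $\chi$ increasing from $0$ to $1$, with $\chi'\in C_c^\infty(T)$. Define $\xi=e^{2\pi i\chi(u)}$ on $D_j$ and $\xi=1$ elsewhere. This map is continuous and equals $1$ on $K$.

Under (H), $\xi=e^{2\pi ip}$ with $p$ continuous on $\overline\Omega$. Since $K$ is connected, we may take $p=0$ on $K$. Locally, $p$ is either constant or equal to $\chi(u)$ plus a constant. So $p\in H^1(\Omega)$ and $\nabla p=1_{D_j}\chi'(u)\nabla u$. Now (7) and (10) give
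$$0=\int_\Omega J\cdot\nabla p=\Phi_j>0,$$
a contradiction. ∎

## 6. Stability

The next lemma is a quantitative form of the last argument.

**Lemma 5.** *Assume (H). There are $C,M,r_0>0$, independent of $K$, with the following property. If $0<r\le r_0$ and the 1-form $\beta\in L^2(\Omega)$ vanishes on $\{x\in\Omega:\operatorname{dist}(x,K)<r\}$, then*
$$\Big|\int_\Omega\beta\cdot J\Big|\le Cr^{-M}\|d\beta\|_{H^{-1}}.$$

*Proof.* Put $\varepsilon=\|d\beta\|_{H^{-1}}$ and decompose $\beta$ as in (6). By (7), it suffices to prove
$$|c|+\inf_{t\in\mathbb R}\|p-t\|_{L^2(E)}\le Cr^{-M}\varepsilon.\tag{11}$$

*A net on $K$.* Let $s=r/(4L)$, and let $x_1,\dots,x_R$ be a maximal $s$-separated subset of $K$. Then $R\le Cs^{-n}$, and the balls $B_s(x_j)$ cover $K$. Join $j$ and $k$ when $|x_j-x_k|<2s$. The resulting graph is connected because $K$ is connected. The form $\beta$ vanishes on each patch $Q_j=Q(x_j,3s)$.

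Define $\Theta_j:Q_j\to\mathbb R^b$ by
$$\Theta_j(x)=\frac1{2\pi}\Big(\operatorname{Arg}\frac{\xi_l(x)}{\xi_l(x_j)}\Big)_{l=1}^b.$$
For small $r_0$, all components have modulus less than $1/8$. Then $d\Theta_j=(\vartheta_l)_l$. For adjacent $j,k$, the difference $\Theta_j-\Theta_k$ equals the constant $\tau_{jk}:=\Theta_j(x_k)$ on $Q_j\cap Q_k$. The sum of the $\tau_{jk}$ around a cycle lies in $\mathbb Z^b$; call it the *period* of the cycle.

*Local estimates.* On $Q_j$ we have $d(p+c\cdot\Theta_j)=-\beta'$. Let $p_j$ be the mean of $p+c\cdot\Theta_j$ over $Q_j$. The Poincaré and trace inequalities give
$$
\|p+c\cdot\Theta_j-p_j\|_{L^2(Q_j)}+\|p+c\cdot\Theta_j-p_j\|_{L^2(Q_j\cap\partial\Omega)}\le C\varepsilon.\tag{12}
$$
For adjacent $j,k$, the set $Q_j\cap Q_k$ contains $\Omega\cap B_s(x_j)$, whose measure is at least $s^n/C$. Hence
$$|p_j-p_k-c\cdot\tau_{jk}|\le Cs^{-n/2}\varepsilon.\tag{13}$$

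*The periods of simple cycles span $\mathbb R^b$.* Otherwise some nonzero $\ell\in\mathbb Z^b$ is orthogonal to all periods. Then there are numbers $\alpha_j$ with $\alpha_k-\alpha_j=\ell\cdot\tau_{jk}$ for adjacent $j,k$. The functions $\alpha_j+\ell\cdot\Theta_j$ on $K\cap B_s(x_j)$ agree on overlaps and define a continuous function $\psi$ on $K$. The map $e^{-2\pi i\psi}\prod_l\xi_l^{\ell_l}$ is locally constant on $K$, hence constant. So the nonzero class of $\prod_l\xi_l^{\ell_l}$ restricts to zero on $K$, contradicting (H).

*Conclusion.* If $b>0$, choose $b$ simple cycles with independent periods. Each such period $\tau$ satisfies $|\tau|\le CR$, and summing (13) gives $|c\cdot\tau|\le CRs^{-n/2}\varepsilon$. The matrix of these periods has a nonzero integer determinant. Cramer's rule therefore gives
$$|c|\le CR^bs^{-n/2}\varepsilon.$$
Summing (13) along simple paths gives $|p_j-p_1|\le CR(|c|+s^{-n/2}\varepsilon)$ for all $j$. The $Q_j$ cover $E$, so (12) now yields (11). ∎

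**Proof of Theorem C.** By Lemma 1, $\|w\|_{C^\gamma}\le C_0$ and $\delta\le C$. For (4) we may therefore assume that $\delta$ is small.

*The electrodes.* Suppose $|w-W_k|$ has maximum $\eta$ on $\overline e_k$. It is at least $\eta/2$ within distance $\eta^{1/\gamma}/C$ of a maximum point. The density assumption and Lemma 2 give $\eta^{2+(n-1)/\gamma}\le C\delta$.

The interval $w(K)$ is covered by the convex hulls of $w(\Gamma)$ and of the sets $w(\overline e_k)$. So, for some $\theta_1>0$,
$$\operatorname*{osc}_Kw\le\operatorname*{osc}_\Gamma w+C\delta^{\theta_1}.\tag{14}$$

*The interior.* For $0<r\le r_0$ put
$$\zeta=\big(w-\max_Kw-C_0r^\gamma\big)_+,\qquad\beta=\zeta\,du.$$
Then $\beta$ vanishes within distance $r$ of $K$. By (9),
$$|d\beta|\le|dw\wedge du|\le C|\tilde J-J|\,|\nabla u|.$$
By (8) and Lemma 2, every test 2-form $\phi$ satisfies
$$|\langle d\beta,\phi\rangle|\le C\|\tilde J-J\|_2\,\big\||\phi|\nabla u\big\|_2\le C\delta^{1/2}\|\phi\|_{H^1}.\tag{15}$$
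Lemma 5 now gives $\int_\Omega\zeta\sigma|\nabla u|^2\le Cr^{-M}\delta^{1/2}$. Since $|\nabla\zeta|\le C(|\nabla u|+|\tilde J-J|)$, it follows that
$$\int_\Omega|\nabla\zeta^{3/2}|^2\le Cr^{-M}\delta^{1/2}.$$

The function $\zeta$ vanishes on $E$. Its Hölder bound and the Poincaré inequality give
$$(\max\zeta)^{3+n/\gamma}\le C\int_\Omega\zeta^3\le Cr^{-M}\delta^{1/2}.$$
Take $r=\delta^{1/(4M)}$, or let $r\to0$ if $\delta=0$. We obtain
$$\max_{\overline\Omega}w\le\max_Kw+C\delta^{\theta_2}$$
for some $\theta_2>0$. The same argument applies to $-w$. Together with (14), this proves (4), and we may take $\theta\le1/2$.

*The conductivity.* Put $\mathcal E=\operatorname{osc}_\Gamma w+\delta^\theta$. Subtract a constant from $w$ so that $\|w\|_\infty\le C\mathcal E$. For Lipschitz $\psi$, identities (9) and (7) give
$$\int_\Omega(\tilde\rho-\rho)a^2\psi=\int_EJ_\nu\psi w-\int_\Omega w\,J\cdot\nabla\psi-\int_\Omega\tilde\rho\,\psi\,J\cdot(\tilde J-J).$$
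By Lemmas 1 and 2,
$$\Big|\int_\Omega(\tilde\rho-\rho)a^2\psi\Big|\le C\mathcal E\|\psi\|_{H^1}.\tag{16}$$

We may assume $s<1/2$, so that extension by zero is bounded on $H^s(\Omega)$. Let $\psi$ be the mollification at scale $\ell\le1$ of the zero extension of $\sigma-\tilde\sigma$. Then
$$\|\psi\|_\infty\le C,\qquad\|\psi\|_{H^1}\le C/\ell,\qquad\|\psi-(\sigma-\tilde\sigma)\|_2\le C'\ell^s.$$
Since $a^2$ is bounded in $L^{1+\kappa/2}$, Hölder's inequality and interpolation give
$$\int_\Omega|\psi-(\sigma-\tilde\sigma)|a^2\le C'\ell^{s'}$$
for some $s'>0$. As $\tilde\rho-\rho=(\sigma-\tilde\sigma)/(\sigma\tilde\sigma)$, estimate (16) yields
$$\int_\Omega|\sigma-\tilde\sigma|^2a^2\le C'\big(\mathcal E/\ell+\ell^{s'}\big).$$
Choose $\ell=\min(1,\mathcal E^{1/2})$, or let $\ell\to0$ if $\mathcal E=0$. This proves (5). ∎

**Proof of Theorem D.** Extend $f$ to a Lipschitz function on $\mathbb R^n$. Both solutions are bounded in $H^1\cap L^\infty$, and $w\in H^1_0(\Omega)$. The proof of Lemma 2, without the boundary terms, gives $\|\tilde J-J\|_2\le C\delta^{1/2}$. Testing the equation with $\phi^2(u-f)$ gives (8).

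Let $B$ be an open ball containing $\overline\Omega$. Extend $w$ by $0$ and $u$ by $f$ to $B$, and put $\beta=|w|\,du$. As in (15), $\|d\beta\|_{H^{-1}(B)}\le C\delta^{1/2}$. By (6) on $B$, we have $\beta=dp+\beta'$ with $\|\beta'\|_{L^2(B)}\le C\delta^{1/2}$.

On the connected Lipschitz domain $B\setminus\overline\Omega$ we have $dp=-\beta'$. After subtracting a constant from $p$, its restriction to this domain therefore has an extension $p^*$ with $\|p^*\|_{H^1(B)}\le C\delta^{1/2}$. Since $p-p^*\in H^1_0(\Omega)$ and $\operatorname{div}J=0$,
$$\int_\Omega|w|\,\rho a^2=\int_\Omega\beta\cdot J=\int_\Omega(\nabla p^*+\beta')\cdot J\le C\delta^{1/2}.$$
Example 2 shows that the exponent is optimal. ∎

## 7. Sharpness

Both examples are planar. Taking products with a cube gives examples in every dimension.

**Example 1: $m=2N-1+3b$.** Take a planar tree with $N+1$ leaves whose other vertices have degree three, and orient it away from one leaf. Then, $b$ times, replace the middle of an edge by two parallel edges. The resulting graph has $2N-1+3b$ edges and no directed cycle. Choose a flow that is positive on every edge and conserved at the trivalent vertices. Choose also vertex potentials that increase strictly along the edges.

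Thicken the graph to a Lipschitz domain in which each edge contains a rectangle $R_j$ with two insulated sides. Do this so that removing the rectangles leaves one connected block for each vertex. Put an electrode on each leaf block, carrying the current prescribed by the flow. On $R_j$, let $\sigma$ be the constant determined by Ohm's law from the chosen flow and potential drop. On the blocks, let $\sigma=A$.

As $A\to\infty$, energy minimization shows that $u$ converges in $H^1$, modulo constants, to the minimizer among functions that are constant on the blocks. This limit takes the chosen vertex values and is affine on each rectangle. By reflection across the insulated sides and interior estimates for harmonic functions, the convergence is $C^1$ on the middle third of each rectangle.

So for large $A$, each $R_j$ contains a continuum of contours that are arcs joining its two insulated sides. Choose one of them, $\Sigma_j$, that is not a vertex of $Y$.

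Suppose some channel contained more than one of the $\Sigma_j$. Two consecutive ones would bound a component of $\overline\Omega\setminus\bigcup_j\Sigma_j$ that contains no electrode and borders only two of the $\Sigma_j$. But every component either contains an electrode or borders three of them. Hence $m\ge2N-1+3b$.

Now take $N=b=1$, and let $\Gamma$ be a boundary arc that joins the electrodes along one of the two parallel edges. The contour in the other edge misses $K$, so uniqueness fails by Theorem B. Thus the cohomological part of (H) cannot be dropped.

**Example 2: the exponent $1/2$.** Let $\Omega=(0,1)^2$, $\sigma=1$ and $u=y$, so that $a=1$. Fix $0\ne\psi\in C_c^\infty(0,1)$ with $|\psi|\le1/2$. For $\varepsilon=1/(2\pi k)$, with $k$ a large integer, put
$$\tilde u=y+\varepsilon\psi(x)\sin(y/\varepsilon).$$
Let $\Xi(x,t)$, $-1\le t\le1$, solve
$$(1+t\psi)\,\Xi_t=\varepsilon^2\psi'\,\Xi_x,\qquad\Xi(x,1)=x.$$
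The characteristic vector field is $O(\varepsilon^2)$ in $C^1$. So $\Xi_x=1+O(\varepsilon^2)$ and $\Xi_t=O(\varepsilon^2)$.

Put $\chi(x,y)=\Xi(x,\cos(y/\varepsilon))$ and
$$\tilde\sigma=\frac{\chi_x}{1+\psi(x)\cos(y/\varepsilon)}.$$
These conductivities are bounded above and below uniformly in $\varepsilon$. Direct substitution gives $\tilde\sigma\nabla\tilde u=(-\chi_y,\chi_x)$. This field is divergence free and equals $(O(\varepsilon),1+O(\varepsilon^2))$. On $\partial\Omega$ we have $\tilde u=u$ and $\tilde J=J$. As $\varepsilon\to0$,
$$\|\tilde a-a\|_\infty=O(\varepsilon^2),\qquad\|\tilde u-u\|_1\asymp\varepsilon,\qquad\|\tilde\sigma-\sigma\|_1\asymp1.$$
So the exponent in Theorem D is optimal.

Up to a common constant, both potentials also solve (1), with the horizontal sides as electrodes, constant impedances and $I_1=-I_0=1$. Hence (5) fails without an a priori bound beyond ellipticity, even when $\Gamma=\partial\Omega$.
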